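# A short proof of the Ellis–Filmus–Friedgut theorem on triangle-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the full Ellis–Filmus–Friedgut theorem: the sharp bound, the extremal families and linear stability. It covers odd-cycle-agreeing families under the uniform measure and odd-cycle-intersecting families under every bias $p\le 1/2$. The new ingredient is a spectral certificate in closed form. Checking it amounts to comparing $|8-6b|$ with $2^b$.

## 1. Introduction

Fix $n\ge3$, let $E$ be the edge set of $K_n$, and identify graphs with subsets of $E$. Write $\oplus$ for the symmetric difference of graphs, $\mu_p$ for the law of $G(n,p)$, and $\mu=\mu_{1/2}$.

A family $\mathcal F$ of graphs is *odd-cycle-intersecting* if $G\cap H$ contains an odd cycle for all $G,H\in\mathcal F$. It is *odd-cycle-agreeing* if $E\setminus(G\oplus H)$ always contains one, which is a weaker condition. A *triangle junta* is a family $\{G:G\cap T=X\}$, where $T$ is a triangle and $X\subseteq T$. It is a *triangle star* if $X=T$.

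**Theorem.** *There is an absolute constant $C$ such that the following hold for all $\varepsilon\ge0$.*

**(a)** *If $\mathcal F$ is odd-cycle-agreeing, then $\mu(\mathcal F)\le 1/8$, with equality exactly for triangle juntas. If $\mu(\mathcal F)\ge 1/8-\varepsilon$, then $\mu(\mathcal F\triangle\mathcal T)\le C\varepsilon$ for some triangle junta $\mathcal T$.*

**(b)** *If $0<p\le1/2$ and $\mathcal F$ is odd-cycle-intersecting, then $\mu_p(\mathcal F)\le p^3$, with equality exactly for triangle stars. If $\mu_p(\mathcal F)\ge p^3-\varepsilon$, then $\mu_p(\mathcal F\triangle\mathcal T)\le C\varepsilon$ for some triangle star $\mathcal T$.*

### Previous work

Simonovits and Sós conjectured the bound $1/8$ for triangle-intersecting families in 1976. Chung, Graham, Frankl and Shearer [3] proved the bound $1/4$. The theorem above is the main theorem of Ellis, Filmus and Friedgut [5], except that their stability constant depends on $p$ and is shown to be bounded only for $p$ bounded away from $0$. Berger and Zhao [1] extended the method to $K_4$.

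Two later papers give other routes to parts of the theorem.

- Ellis, Keller and Lifshitz [6] showed that results for $p<1/2$ can be deduced from the bound at $p=1/2$. Using a stability theorem for the biased edge-isoperimetric inequality, they obtained sharper stability for fixed $p<1/2$.
- Fang and Huang [7] settled the $K_t$ problem for large $t$. They also gave a short proof of the odd-cycle-intersecting case, which they describe as based mainly on the monotonicity of extremal families. Their summary does not claim stability or the biased statements. I rely on that summary and have not compared the two arguments line by line.

### What is new

We keep the Fourier framework of [5], but add one statistic of a random cut: the **parity** of its size. This replaces all the probabilities of cuts with two, three or four edges, which have to be estimated in [5]. What remains is the exact formula

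$$h(S)=\frac{8-6\cdot\#\{\text{bridges of }S\}}{2^{\operatorname{rank}S}}-\mathbf 1[\text{all degrees of }S\text{ are even}].$$

This one certificate yields the whole theorem.

| Step | In [5] | Here |
|---|---|---|
| Bound $1/8$ | Block decompositions, estimates of cut probabilities, about a dozen cases | One formula, two cases |
| Equality | A second certificate, a lemma from [8], compressions and their reversal | Three uses of one identity |
| Stability | Quotes the Kindler–Safra theorem | Proved in full |
| $p<1/2$ | Biased Fourier analysis, further certificates, Sturm chains | Convexity, following [6], with a constant independent of $p$ |

Part (a) uses no monotonicity or shifting. No step uses a machine computation, and we assume only Parseval's identity and Hölder's inequality. Known ingredients are credited and proved where they occur.

**Notation.** Let $\chi_S(G)=(-1)^{|S\cap G|}$. These functions form an orthonormal basis under $\mu$, and we put $\hat f(S)=\mathbb E[f\chi_S]$. In Sections 2–4, $\mathcal F$ is odd-cycle-agreeing, $f$ is its indicator, $\alpha=\mu(\mathcal F)$, and $w(S)=\hat f(S)^2$. Thus
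$$w(\emptyset)=\alpha^2,\qquad \sum_S w(S)=\alpha .$$
We ignore isolated vertices when naming graphs.

## 2. The bound

The starting point is the following observation from [5].

**Lemma 1.** *For every bipartite graph $B$ and every real function $\varphi$ on its subgraphs,*
$$\sum_S(-1)^{|S|}\varphi(S\cap B)\,w(S)=0. \tag{1}$$

*Proof.* Let $D\subseteq B$. The graphs $G$ and $G\oplus(E\setminus D)$ agree only on the bipartite graph $D$, so they are never both in $\mathcal F$. Hence
$$0=\mathbb E_G\big[f(G)f(G\oplus(E\setminus D))\big]=\sum_S\chi_S(E\setminus D)\,w(S)=\sum_S(-1)^{|S|}\chi_D(S\cap B)\,w(S).$$
The functions $\chi_D$ with $D\subseteq B$ span all functions on subgraphs of $B$. ∎

For a graph $S$, let $r=r(S)$ be its *rank*, the number of edges in a maximal forest of $S$. Let $b=b(S)$ be its number of bridges. Let $\theta=\theta(S)$ be $1$ if all its degrees are even, and $0$ otherwise.

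Give the vertices independent uniform signs $z_v$, and let $B=\{uv:z_u\ne z_v\}$ be the resulting *random cut*. Then
$$\Pr[S\cap B=\emptyset]=2^{-r},\qquad \Pr[|S\cap B|=1]=b\,2^{-r},\qquad \mathbb E(-1)^{|S\cap B|}=\theta .$$
The first holds because the signs must be constant on each component. The second holds because $\Pr[S\cap B=\{e\}]=2^{-r(S-e)}-2^{-r(S)}$ for $e\in S$, which is $2^{-r}$ for a bridge and $0$ otherwise. The third holds because $(-1)^{|S\cap B|}=\prod_v z_v^{\deg_S v}$.

Define
$$h(S)=\frac{8-6b}{2^r}-\theta,\qquad \lambda(S)=(-1)^{|S|}h(S).$$
Apply (1) with
$$\varphi(X)=8\cdot\mathbf 1[|X|=0]-6\cdot\mathbf 1[|X|=1]-(-1)^{|X|}$$
and average over the random cut. This gives $\sum_S\lambda(S)w(S)=0$. Since $\lambda(\emptyset)=7$, adding $\sum_S w(S)=\alpha$ gives
$$\sum_{S\ne\emptyset}\big(1+\lambda(S)\big)\,w(S)=\alpha-8\alpha^2. \tag{2}$$

**Lemma 2.** *Every nonempty $S$ has $\lambda(S)\ge-1$. Equality can hold only if $S$ is a forest, a triangle, or $K_4^-$ (that is, $K_4$ minus an edge).*

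*Proof.* **Suppose $S$ has a bridge.** Then it has a cut of odd size, so $\theta=0$ and $|h|=|8-6b|/2^r$. For $b=1,2,3,4,5,\dots$ the numerator is $2,4,10,16,22,\dots$. It is always less than $2^{b+1}$, and it is at most $2^b$ unless $b=3$. If $S$ is not a forest, then $r>b$, so $|h|<1$. If $S$ is a forest, then $r=b=|S|$, so $|h|\le1$ unless $|S|=3$, in which case $\lambda=5/4$.

**Suppose $S$ has no bridge.** A triangle has $h=2-1=1$. Otherwise $r\ge3$, so $h=8/2^r-\theta$ lies in $(-1,1]$. Then $\lambda=-1$ requires $r=3$ and $|S|$ odd. The bridgeless graphs of rank $3$ are $C_4$, $K_4^-$ and $K_4$, so $S=K_4^-$. ∎

The left side of (2) is therefore nonnegative, and **$\alpha\le1/8$**.

## 3. Equality

Triangle juntas are odd-cycle-agreeing and have measure $1/8$. Conversely, suppose $\alpha=1/8$, and let $\mathcal S=\{S:w(S)>0\}$. By (2) and Lemma 2, every member of $\mathcal S$ is a forest, a triangle or a $K_4^-$.

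For a bipartite graph $R$, Lemma 1 with $B=R$ and $\varphi(X)=\mathbf 1[X=R]$ says that
$$\sum_{S\supseteq R}(-1)^{|S|}w(S)=0. \tag{3}$$
We use this three times.

1. Take $R$ to be a $4$-cycle. Only copies of $K_4^-$ can contribute to (3), and they have the same sign. Every $K_4^-$ contains a $4$-cycle, so $\mathcal S$ contains no $K_4^-$.
2. An inclusion-maximal member $T$ of $\mathcal S$ cannot be bipartite, since (3) would have exactly one nonzero term. Fix such a $T$. It must be a triangle.
3. Let $e\in T$. The only triangle containing $T-e$ is $T$, and by step 2 every member of $\mathcal S$ lies in a triangle. So (3) gives $w(T-e)=w(T)$.

Expanding $f$ in the Fourier basis and using the maximality of $T$,
$$\sum_{X\subseteq T}(-1)^{|X|}f(X)=8\sum_{S\supseteq T}\hat f(S)=8\hat f(T).$$
Thus $8\hat f(T)$ is a nonzero integer, and
$$|\hat f(T-e)|=|\hat f(T)|\ge 1/8=\mathbb E f\qquad(e\in T).$$
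This forces $\chi_T$ and $\chi_{T-e}$ to be constant on $\mathcal F$. So is their product $\chi_{\{e\}}$. Hence $\mathcal F$ lies in a triangle junta, and equals it because the measures are equal.

## 4. Stability

Suppose $\alpha\ge1/8-\varepsilon$. We show that $f$ has little Fourier weight on large graphs, approximate it by a function of boundedly many edges, and apply Section 3 to that function.

**Lemma 3.** $\sum_{|S|>20}w(S)\le16\varepsilon$.

*Proof.* The right side of (2) is $8\alpha(1/8-\alpha)\le\varepsilon$. If $|S|$ is odd and at least $7$, then $r\ge4$, so $h(S)\le1/2$ and $1+\lambda(S)\ge1/2$. Such graphs therefore have total weight at most $2\varepsilon$.

Let $\psi(S)=\Pr[|S\cap B|\ge6]$, where $B$ is the random cut. Averaging (1) with $\varphi(X)=\mathbf 1[|X|\ge6]$ gives
$$\sum_{|S|\text{ even}}\psi(S)w(S)=\sum_{|S|\text{ odd}}\psi(S)w(S)\le2\varepsilon .$$
Finally, $|S|/2=\mathbb E|S\cap B|\le5+\psi(S)|S|$, so $\psi(S)\ge1/4$ when $|S|>20$. ∎

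We need Bonami's inequality [2]: if $v$ has degree at most $d$, meaning that $\hat v(S)=0$ for $|S|>d$, then
$$\mathbb E v^4\le9^d(\mathbb E v^2)^2. \tag{4}$$
This is trivial for constants. Otherwise, write $v=v_0+\chi_{\{e\}}v_1$, where $v_0,v_1$ do not depend on $e$ and $\deg v_1\le d-1$. Put $s_i=\mathbb E v_i^2$. Induction on the number of coordinates and Cauchy–Schwarz give
$$\mathbb Ev^4=\mathbb Ev_0^4+6\,\mathbb Ev_0^2v_1^2+\mathbb Ev_1^4\le 9^ds_0^2+2\cdot9^ds_0s_1+9^{d-1}s_1^2\le9^d(s_0+s_1)^2 .$$

The next lemma is the uniform case of the Kindler–Safra theorem [12]; see [4, 11] for other proofs. The hypercontractive dichotomy in our proof is standard and goes back to [10]. The proof is short because this dichotomy makes the approximate periods of $f$ a group.

**Lemma 4.** *Let $d\ge1$, $c=9^{-d}/4$ and $0\le\eta\le c/16$. If a $\{0,1\}$-valued function $f$ satisfies $\sum_{|S|>d}\hat f(S)^2\le\eta$, then $\Pr[f\ne g]\le8\eta$ for some $\{0,1\}$-valued $g$ depending on at most $8d/c$ coordinates.*

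*Proof.* For $A\subseteq E$ put
$$u_A(G)=f(G)-f(G\oplus A),\qquad \delta(A)=\Pr[u_A\ne0]=\|u_A\|_2^2 .$$
The coefficient $\hat u_A(S)$ is $2\hat f(S)$ if $|S\cap A|$ is odd, and $0$ otherwise. Let $v_A$ be the part of $u_A$ of degree at most $d$. Since $u_A$ takes values in $\{0,\pm1\}$, Hölder's inequality and (4) give
$$\|v_A\|_2^2=\mathbb E[u_Av_A]\le\delta(A)^{3/4}\|v_A\|_4\le\delta(A)^{3/4}\,3^{d/2}\|v_A\|_2 .$$
Combining this with the hypothesis,
$$\delta(A)-4\eta\le\|v_A\|_2^2\le3^d\delta(A)^{3/2}.$$

Call $A$ *quiet* if $\delta(A)\le8\eta$. If $A$ is not quiet, the left side above exceeds $\delta(A)/2$, and so
$$\delta(A)>c\qquad\text{and}\qquad\|v_A\|_2^2>c/2. \tag{5}$$
If $A$ and $A'$ are quiet, then $\delta(A\oplus A')\le\delta(A)+\delta(A')\le16\eta\le c$. By (5), $A\oplus A'$ is quiet. So the quiet sets form a group.

Let $J$ be the set of $e$ for which $\{e\}$ is not quiet. By (5),
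$$|J|\,c/2\le\sum_e\|v_{\{e\}}\|_2^2=4\sum_{|S|\le d}|S|\hat f(S)^2\le4d,$$
so $|J|\le 8d/c$. By the group property, every $A\subseteq E\setminus J$ is quiet. Averaging over these $A$ shows that resampling all coordinates outside $J$ changes $f$ with probability at most $8\eta$. Hence $g(G)=f((G\cap J)\cup Y)$ works for some fixed $Y\subseteq E\setminus J$. ∎

**Proof of stability in (a).** Take $d=20$ in Lemma 4, let $N$ be the integer $8d/c$, and put $\varepsilon_0=\min(c/256,\,2^{-N-8})$. We prove stability with the constant $C_0=1/\varepsilon_0$. This is trivial for $\varepsilon\ge\varepsilon_0$, so assume $\varepsilon<\varepsilon_0$.

Lemmas 3 and 4 give a family $\mathcal G$, determined by a set $J$ of at most $N$ edges, such that
$$\mu(\mathcal F\triangle\mathcal G)\le128\varepsilon\le C_0\varepsilon .$$
It suffices to show that $\mathcal G$ is a triangle junta.

Let $G,G'\in\mathcal G$, and let $(Y,Y')$ be a uniformly random partition of $E\setminus J$. Each of $(G\cap J)\cup Y$ and $(G'\cap J)\cup Y'$ is uniform on a subfamily of $\mathcal G$ of measure at least $2^{-N}$. So each lies outside $\mathcal F$ with probability at most $2^N\cdot128\varepsilon<1/2$. For some partition, both lie in $\mathcal F$ and hence agree on an odd cycle. That cycle must lie in $J$, so $G$ and $G'$ agree on it too.

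Thus $\mathcal G$ is odd-cycle-agreeing, and
$$0\le 1/8-\mu(\mathcal G)\le129\varepsilon<2^{-N}.$$
Both $1/8$ and $\mu(\mathcal G)$ are multiples of $2^{-N}$, so they are equal. By Section 3, $\mathcal G$ is a triangle junta. ∎

## 5. Biased measures

An *up-set* is a family closed under taking supersets. The following comparison is classical [9, Theorem 2.38]. We take from [6] the idea of using it to lower the bias in intersection theorems.

**Lemma 5.** *Let $p=2^{-k}$ with $k\ge1$ real. Every up-set $\mathcal U$ on a finite ground set satisfies $\mu_p(\mathcal U)\le\mu(\mathcal U)^k$.*

*Proof.* Use induction on the size of the ground set, the empty case being trivial. The two sections of $\mathcal U$ along one coordinate are up-sets, with uniform measures $x\le y$. Hence
$$\mu_p(\mathcal U)\le(1-p)x^k+py^k=x^k+(y/2)^k-(x/2)^k\le\Big(\frac{x+y}2\Big)^k.$$
The last step holds because the convex function $s\mapsto s^k$ increases no more over $[x/2,\,y/2]$ than over its translate $[x,\,(x+y)/2]$. ∎

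**Proof of (b).** Write $p=2^{-k}$, and let $\mathcal U$ consist of all graphs containing a member of $\mathcal F$. This up-set is odd-cycle-intersecting, so (a) and Lemma 5 give
$$\frac{\mu_p(\mathcal F)}{p^3}\le\big(8\mu(\mathcal U)\big)^k\le8\mu(\mathcal U)\le1. \tag{6}$$
This proves the bound.

Now write $\mu_p(\mathcal F)=(1-t)p^3$. By (6), $\mu(\mathcal U)\ge1/8-t/8$. By (a), $\mathcal U$ is within uniform measure $C_0t/8$ of a triangle junta $\{G:G\cap T=X_0\}$.

For $X\subseteq T$, consider the up-set $\mathcal U_X=\{Y\subseteq E\setminus T:X\cup Y\in\mathcal U\}$ on the ground set $E\setminus T$. We have $\mu(\mathcal U_X)\le C_0t$ for every $X\ne X_0$. If $X_0\ne T$, the same bound holds for $X_0$, because $\mathcal U_{X_0}\subseteq\mathcal U_T$. In either case it holds for every $X\ne T$.

Let $\mathcal T$ be the triangle star of $T$. By Lemma 5,
$$\mu_p(\mathcal F\setminus\mathcal T)\le\max_{X\ne T}\mu_p(\mathcal U_X)\le(C_0t)^k=p^3(8C_0t)^k .$$
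Also $\mu_p(\mathcal F\setminus\mathcal T)\le p^3$. Since $\min(1,s^k)\le s$ for $s\ge0$, we get $\mu_p(\mathcal F\setminus\mathcal T)\le8C_0tp^3$. Therefore
$$\mu_p(\mathcal F\triangle\mathcal T)=2\mu_p(\mathcal F\setminus\mathcal T)+tp^3\le(16C_0+1)\big(p^3-\mu_p(\mathcal F)\big).$$
This proves stability with $C=16C_0+1$. If $\mu_p(\mathcal F)=p^3$, it gives $\mathcal F=\mathcal T$. Conversely, every triangle star has measure $p^3$. The theorem is proved. ∎
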